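\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\begin{center}
{\Large\bf Dynamic Critical Phenomena in Trapped Bose Gases\\[2mm]
at Arbitrary Interaction Strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\begin{center}{\bf ABSTRACT}\end{center}

\noindent
A trapped Bose-Einstein condensate in a weak alternating field is treated by
the full three-dimensional Gross-Pitaevskii equation, with a repulsive
interaction that need not be small. It is proved that a critical line issues
from every Bogolubov frequency obeying explicit nonresonance and nondegeneracy
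conditions. Across this line the maximal absorbed energy jumps by a factor of
four. For a smoothly switched field the line is sharp to any power of the
detuning, over times given by any inverse power. The time-averaged energy has
an inverse-logarithmic singularity with universal amplitudes. The hypotheses
are verified for the scissors mode of an incommensurate harmonic trap at all
couplings outside a countable set.

\vskip 8mm

At low temperature the condensate of a dilute trapped gas obeys the
Gross-Pitaevskii equation. An alternating field can pump atoms out of the
ground state, and the interaction detunes this process as it develops. Yukalov,
Yukalova and Bagnato [1,2] described the competition by two coupled amplitudes.
They found a {\it critical line} separating locked from unlocked populations,
and traced it to a separatrix crossing. For an approximately averaged system
they obtained critical indices $1/2$. They left open the accuracy of the
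reduction and the position of the line for the Gross-Pitaevskii equation
itself.

Later simulations [3] confirmed the transition in a quartic trap, with a
discrepancy of about 25\% in the threshold, and showed the few-mode picture
failing in a harmonic trap. The order parameter was studied further in the
two-mode model [4]. Such models are solvable in elliptic functions [5], and
logarithmic singularities are known in these and other completely connected
systems [6]. Rigorous two-mode reductions exist for weakly nonlinear double
wells [7,8]. At finite interaction, nonlinear frequency shifts [9] and resonant
jumps with a $2/3$ scaling [10] have been obtained from approximate equations
for the cloud widths. The driven oscillator that appears below is classical,
and so is its threshold [11,12]. We know of no proof that the Gross-Pitaevskii
equation has a dynamic critical line at finite interaction strength.

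This paper has two purposes. One is to give such a proof, with no truncation of
modes. The other is to find the critical behaviour of the true time averages.
The main difficulty is to control infinitely many other modes over very many
nonlinear cycles. We do this without any small-divisor condition.

In units $\hbar=m_0=1$ the problem on $\mathbb R^3$ is
\begin{equation}\label{gp}
i\partial_t\varphi=\left[h+g|\varphi|^2+\lambda\sigma(t)V\cos\omega t\right]\varphi,
\qquad h=-\tfrac12\nabla^2+U,\qquad \varphi(0)=\varphi_0 .
\end{equation}
The coupling $g>0$ is fixed and arbitrary. The trap $U$ is smooth, grows at
least quadratically, and has bounded derivatives of order two and higher. The
real profile $V$ is smooth and bounded, with bounded derivatives. The ground
state $\varphi_0$ is the unique positive minimizer [13] of
$$
\cE(\varphi)=\langle\varphi,h\varphi\rangle+\frac g2\int|\varphi|^4,
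\qquad \|\varphi\|=1,
$$
and $\mu$ is its chemical potential.

By [14], eq. (\ref{gp}) has a unique global finite-energy solution, with
$\varphi,\nabla\varphi\in L^{8/3}_{\rm loc}(L^4)$. Hence
$\varphi\in L^2_{\rm loc}(L^\infty)$. The bound
$\||\varphi|^2\varphi\|_{D(h)}\le C\|\varphi\|_\infty^2\|\varphi\|_{D(h)}$ and
Gronwall's inequality then make $\varphi$ continuous in $D(h)$ and $C^1$ in
$L^2$.

We remove the global phase as in [15]. Let $P$ project onto $\varphi_0^\perp$,
and write
$$
\varphi=e^{i\phi}(c_0\varphi_0+u),\qquad u=Pu,\qquad c_0=\sqrt{1-\|u\|^2}.
$$
Put $L=h+g\varphi_0^2-\mu$, which is strictly positive on $\varphi_0^\perp$, and
$$
\rho=|\varphi|^2-\varphi_0^2=2c_0\varphi_0\re u+|u|^2-\|u\|^2\varphi_0^2 .
$$
Projecting eq. (\ref{gp}) on $\varphi_0$ and on its complement gives
$i\dot u=\partial H/\partial\bar u$, where
\begin{equation}\label{ham}
H=E(u)+\lambda\sigma\cos\omega t\int V\rho,\qquad
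E(u)=\cE(\varphi)-\cE(\varphi_0)=\langle u,Lu\rangle+\frac g2\int\rho^2 .
\end{equation}
Let $E_n$ be the part of $E$ of degree $n$ in $u$.

The {\it Bogolubov frequencies} $\omega_k>0$ are the eigenvalues of
$$
\Omega=(L^{1/2}L_+L^{1/2})^{1/2},\qquad L_+=L+2gP\varphi_0^2P,
$$
on $\varphi_0^\perp$. They tend to infinity. With real orthonormal eigenvectors
$e_k$, the functions $p_k=\omega_k^{-1/2}L^{1/2}e_k$ and
$q_k=\omega_k^{1/2}L^{-1/2}e_k$ satisfy
\begin{equation}\label{bdg}
L_+p_k=\omega_kq_k,\qquad Lq_k=\omega_kp_k,\qquad
\langle p_k,q_l\rangle=\delta_{kl}.
\end{equation}
The canonical substitution $u=\sum_k(p_k\re z_k+iq_k\im z_k)$ gives
$E_2=\sum_k\omega_k|z_k|^2$.

We select a mode $j$, not necessarily the lowest, and require
\begin{equation}\label{nr}
n\omega_j\ne\omega_k,\qquad n\omega_j\ne\omega_k+\omega_l
\qquad(n\ge1;\ k,l\ne j).
\end{equation}
Nothing is assumed about the differences $\omega_k-\omega_l$, and no lower
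bounds are imposed. Two constants characterize the mode. The {\it transition
amplitude} is
$$
\beta=\int V\varphi_0p_j .
$$
To define the {\it anharmonicity}, let $u_1=p_j\cos\theta-iq_j\sin\theta$. Let
$u_2\perp\varphi_0$ be the solution, with harmonics $0,\pm2$ in $\theta$, of
\begin{equation}\label{second}
i\omega_j\partial_\theta u_2=Lu_2+2gP\varphi_0^2\re u_2
+\frac{\partial E_3}{\partial\bar u}(u_1).
\end{equation}
It exists and is unique by (\ref{nr}). Then
\begin{equation}\label{kappa}
\kappa=\big\langle 2E_4(u_1)+dE_3(u_1)u_2\big\rangle_\theta
=2\langle E_4(u_1)\rangle_\theta
-2\sum_{n=0,\pm2}\sum_k\frac{|f_{nk}|^2}{\omega_k-n\omega_j}.
\end{equation}
Here $\langle\cdot\rangle_\theta$ is the mean over $\theta$, and $f_{nk}$ is the
coefficient of $e^{-in\theta}$ in $(\partial E_3/\partial\bar z_k)(u_1)$.

Suppose that $\beta\kappa\neq0$. Take a small detuning $\nu=\omega-\omega_j$ with
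$\kappa\nu>0$. The dimensionless amplitude and absorbed energy are
\begin{equation}\label{scaled}
b=\left(\frac{27\kappa\beta^2\lambda^2}{8\nu^3}\right)^{1/2},\qquad
X(t)=\frac{3\kappa}{2\nu\omega_j}\big[\cE(\varphi(t))-\cE(\varphi_0)\big].
\end{equation}
We treat two ways of applying the field. Each comes with an observation time
$T$ and a resolution $\tau_*$.

{\it Smooth switching:} $\sigma(t)=\sigma_0(|\nu|^{1/2}t)$, where
$\sigma_0\in C^\infty(\mathbb R)$ equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$. For any fixed integer $M\ge2$, set $T=|\nu|^{-M}$ and
$\tau_*=|\nu|^M$.

{\it Sudden switching,} as in [1]: $\sigma=1$. Set $T=|\nu|^{-17/16}$ and
$\tau_*=|\nu|^{5/4}$.

The constants below may depend on $g,U,V,j,\sigma_0,M$, but not on $\nu$ or on
the distance from the critical line.

\stat{Theorem 1} {\it Assume (\ref{nr}) and $\beta\kappa\ne0$. There is
$\tau_0>0$ and, for each small $\nu$ with $\kappa\nu>0$, a number
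$b_c=1+O(\nu)$ with the following property. Put $\tau=b/b_c-1$ and
$\ell=\ln(1/|\tau|)$, and let $\tau_*\le|\tau|\le\tau_0$. Then, after the
switching, the solution of (\ref{gp}) runs through consecutive cycles up to
time $T$. Each cycle starts and ends with $X=O(|\nu|^{1/2})$, and}
$$
\begin{array}{lll}
\tau<0:&\ \max X=1+O(|\tau|^{1/2}+|\nu|^{1/2}),&
\ \text{duration}=\big(\sqrt3\,\ell+O(1)\big)/|\nu|,\\[1mm]
\tau>0:&\ \max X=4+O(|\tau|^{1/2}+|\nu|^{1/2}),&
\ \text{duration}=\big(2\sqrt3\,\ell+O(1)\big)/|\nu|.
\end{array}
$$
{\it The same estimates hold for the maximum of $X$ over all of $[0,T]$.}

\medskip
The critical line is therefore
\begin{equation}\label{line}
27\,\kappa\beta^2\lambda_c^2=8\,(\omega-\omega_j)^3\,\big[1+O(\omega-\omega_j)\big].
\end{equation}
The proof constructs $b_c$, to the resolution $\tau_*$, in finitely many steps.

We now turn to the averaged behaviour. As the {\it order parameter} we take
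$$
\eta=\frac1T\int_0^TX(t)\,dt .
$$

\stat{Theorem 2} {\it Under the conditions of Theorem 1,}
\begin{equation}\label{log}
\eta=1-\frac{2\pi}{\sqrt3\,\ell}+O(\ell^{-2})\quad(\tau<0),\qquad
\eta=1+\frac{\pi}{\sqrt3\,\ell}+O(\ell^{-2})\quad(\tau>0).
\end{equation}
{\it If instead $b>0$, $b\ne1$, is fixed and $\nu\to0$, then}
\begin{equation}\label{limit}
\max_{[0,T]}X\to x_b,\qquad
\eta\to1+\frac{2\pi\operatorname{sgn}(b-1)}{3\Pi(b)},\qquad
\Pi(b)=\int_0^{x_b}\frac{2\,dx}{\sqrt{x\,[4b^2-x(3-x)^2]}},
\end{equation}
{\it where $x_b=4\sin^2(\frac13\arcsin b)$ for $b<1$ and
$x_b=4\cosh^2(\frac13\operatorname{arcosh}b)$ for $b>1$.}

\medskip
Thus the time average has no power-law index. The index $1/2$ belongs to the
maximum, since $1-x_b\simeq\sqrt{8(1-b)/3}$ as $b\uparrow1$. The next statement
shows that the hypotheses hold far outside the weak-coupling regime.

\stat{Theorem 3} {\it Let $\psi_k$ be the real normalized eigenfunctions of $h$,
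and put $I_{kl}=\int\psi_k^2\psi_l^2$. Suppose $\int V\psi_0\psi_j\ne0$.
Condition (\ref{nr}) and $\beta\kappa\ne0$ hold for all $g>0$ outside a
countable set in each of the following cases.}

(a) {\it The excitation energies of $h$ obey (\ref{nr}), and
$I_{00}+I_{jj}\ne4I_{0j}$.}

(b) {\it The trap is harmonic with three rationally independent frequencies,
and $j$ is the scissors mode, which continues the oscillator state $(1,1,0)$.
One may take $V=x_1x_2e^{-|x|^2}$.}

\medskip
To explain the origin of these phenomena, we first separate the driven mode
from the others. The method is a partial Birkhoff normal form. Normal forms for
field equations, and the use of a collective action in place of individual
ones, are established ideas [16,17]. Here we remove only the terms that create
one or two quasiparticles. Terms that move a quasiparticle between modes are
kept, since they conserve the total number. They may raise the energy, but we
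shall see that the resulting loss is affordable.

Let $\cH^s$ have the norm $\|z\|_s=\|\Omega^{s/2}z\|$. Since
$L^2\le\Omega^2\le CL^2$, operator monotonicity gives $L\le\Omega\le CL$. Hence
$Q=L^{1/2}\Omega^{-1/2}$ is bounded and invertible. The substitution above is
$u=Q\re z+iQ^{*-1}\im z$. By (\ref{bdg}) it is also an isomorphism from $\cH^2$
onto $D(h)\cap\varphi_0^\perp$. Interpolation and Sobolev's inequality give
\begin{equation}\label{sob}
\|u\|_{L^3}\le C\|z\|_{1/2},\qquad \|u\|_{L^6}\le C\|z\|_1,\qquad
\|u\|_{L^\infty}\le C\|z\|_2 .
\end{equation}

Write $z=(a,\zeta)$ with $a=z_j$. Put $\ep=|\nu|^{1/2}$ and keep $b$ bounded, so
that $\lambda=O(\ep^3)$. We encode the field in the variables
$$
w_0=\tfrac12\lambda\sigma e^{-i\omega t},\qquad w_{m+1}=\dot w_m+i\omega_jw_m .
$$
They obey $|w_m|+|\dot w_m|\le C_m\ep^{3+m}$. After the switching,
$w_m=(-i\nu)^mw_0$.

Fix an integer $R\ge6$ and let $w=(w_0,\dots,w_R)$. Assign {\it weight} $1$ to
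$a$ and $\zeta$, and weight $3+m$ to $w_m$. A monomial in $a,w$ and their
conjugates has {\it charge} $n$ if it is multiplied by $e^{in\theta}$ when $a$
and all $w_m$ are multiplied by $e^{i\theta}$.

Call a real function $F(z,w)$ {\it admissible} if, near the origin and jointly
with $w$:

(A1) $F$ is smooth on $\cH^1$, and $\nabla_zF$ is smooth from $\cH^1$ to $\cH^0$;

(A2) $d_z^2F$ is smooth from $\cH^2$ to the bounded bilinear forms on $\cH^0$;

(A3) $d_z^3F$ is smooth from $\cH^2$ to the bounded trilinear forms on
$\cH^{1/2}$.

\noindent
Admissible functions form an algebra containing all functions smooth on
$\cH^0$. By (\ref{sob}) it contains $\int\varphi_0|u|^2\re u$ and $\int|u|^4$.
Hence $H-E_2$ is admissible. Its Taylor series starts at weight $3$.

\stat{Lemma 1} {\it There is a $w$-dependent canonical change of variables,
smooth near the origin in $\cH^0$ and $\cH^1$, which preserves $\cH^2$
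regularity and differs from the identity by $O(\|z\|_1^2+|w|)$ in $\cH^1$. It
turns the Hamiltonian into $E_2+F$, where $F$ is admissible and}
\begin{equation}\label{nf}
F=Z(a,w)+\langle\zeta,B(a,w)\zeta\rangle+F_0+F_1+F_2+F_3 .
\end{equation}
{\it Here $B$ is bounded and self-adjoint on $\cH^0$. For $i=0,1,2$, the term
$F_i$ has degree $i$ in $\zeta$ and no Taylor terms of weight $\le R$. The term
$F_3$ vanishes to third order at $\zeta=0$. Finally, $Z$ is a polynomial of
charge zero, and}
\begin{equation}\label{Z}
Z=\tfrac12\kappa|a|^4+\beta(w_0\bar a+\bar w_0a)+\text{terms of weight}\ge5 .
\end{equation}

{\it Proof.} We treat the weights $r=3,\dots,R$ in turn. Let $F$ be the current
admissible perturbation. By (A1) and (A2), its weight-$r$ terms of degree at
most two in $\zeta$ are sums of
$$
\mathsf m,\qquad \mathsf m\langle\zeta,f\rangle,\qquad
\mathsf m\sum_{k,l}S_{kl}\bar\zeta_k\bar\zeta_l,\qquad
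\mathsf m\langle\zeta,S\zeta\rangle
$$
and their conjugates. Here $\mathsf m$ is a monomial of some charge $n$,
$f\in\cH^0$, and $S$ is bounded on $\cH^0$. We remove the first type when
$n\neq0$, and all terms of the second and third types.

Let $\cD$ be the derivative along the free motion $z\mapsto e^{-i\Omega t}z$,
$w\mapsto e^{-i\omega_jt}w$. We solve $\cD\chi={}$(terms to be removed). For the
first type we divide by $-in\omega_j$. For the second we invert
$i(\Omega-n\omega_j)$ on the modes $k\ne j$. By (\ref{nr}) this is possible and
gives a coefficient in $\cH^2$. For the third we need, up to a factor $i$,
\begin{equation}\label{syl}
\Omega Y+Y\Omega-n\omega_jY=S .
\end{equation}
Only finitely many modes have $\omega_k\le|n|\omega_j$. Each corresponding row
or column of $Y$ is found by applying $(\Omega+\omega_k-n\omega_j)^{-1}$, which
is bounded by (\ref{nr}). On the remaining block,
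$$
Y=\int_0^\infty e^{n\omega_jt}e^{-t\Omega}Se^{-t\Omega}\,dt
$$
converges in norm. So $Y$ is bounded on $\cH^0$. Equation (\ref{syl}) shows that
it is bounded on $\cH^2$, and hence on every $\cH^s$ with $0\le s\le2$.

The Hamiltonian flow $\Phi^y$ of $\chi$ at frozen $w$, for $0\le y\le1$, is
therefore smooth near zero in all these spaces. Its $\zeta$-equation is affine
in $\zeta$, so it also preserves $\cH^2$ regularity of data that are small only
in $\cH^0$. The chain rule shows that composition with $\Phi^y$ preserves
(A1)--(A3).

Along the given field, $\dot w_m=-i\omega_jw_m+w_{m+1}$. Thus the substitution
$z\to\Phi^1(z,w(t))$ produces the Hamiltonian
$$
E_2+F\circ\Phi^1-\int_0^1(\cD\chi+\cD'\chi)\circ\Phi^y\,dy,\qquad
\cD'=\sum_m\big(w_{m+1}\partial_{w_m}+\bar w_{m+1}\partial_{\bar w_m}\big).
$$
Both $\cD\chi$ and $\cD'\chi$ are smooth on $\cH^0$, so the new perturbation is
admissible. The operator $\cD'$ raises the weight by one, and $\Phi^y-{\rm id}$
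has weight at least two. Consequently the lower weights are unchanged and the
chosen terms disappear. After the last step, Taylor expansion in $\zeta$ gives
(\ref{nf}).

It remains to find the weight-four part of $Z$. The generator at $r=3$ does not
involve $w$, so the term with $\beta$ is read off from (\ref{ham}). Let $W$ be
the vector field of this generator. Differentiating $\cD\chi=E_3+O(\zeta^2)$ at
$\zeta=0$ shows that $W(e^{-i\theta}e_j)$, written in the variable $u$, solves
(\ref{second}). At $\zeta=0$ the new quartic term is
$$
E_4+dE_3\,W-\tfrac12d(\cD\chi)\,W=E_4+\tfrac12dE_3\,W .
$$
Its mean over $\arg a$ is $\kappa|a|^4/2$. \hfill$\square$

\medskip
From now on $a,\zeta$ are the new variables. We choose $R=8M$ for smooth
switching and $R=6$ for sudden switching. In the first case $w(0)=0$, so
$z(0)=0$. In the second, $\|z(0)\|_1=O(\ep^3)$. In both cases
$\|\zeta(0)\|_0^2+\|\zeta(0)\|_1^2\le C_0\ep^R$ for some $C_0>0$. Also
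$\ep T\ge1$, and
$$
\vartheta\equiv\ep^{R/2+3/4}\,T^{7/4}\to0 .
$$
Indeed, $\vartheta=\ep^{M/2+3/4}$ and $\vartheta=\ep^{1/32}$, respectively.

\stat{Lemma 2} {\it As long as $t\le T$ and $|a|\le C\ep$,}
\begin{equation}\label{red}
\|\zeta\|_0^2=O(\ep^R),\qquad \|\zeta\|_1^2=O(\ep^{R+1}T),\qquad
i\dot a=\omega_ja+\partial_{\bar a}Z+O(\ep^R).
\end{equation}

{\it Proof.} We work on an interval where
\begin{equation}\label{boot}
\|\zeta\|_0^2\le2C_0\ep^R,\qquad \|\zeta\|_1^2\le\Lambda\ep^{R+1}T,
\end{equation}
with $\Lambda$ to be chosen. By (A1) and (A2),
$F_i=O(\ep^{R+1-i}\|\zeta\|_0^i)$ for $i\le2$. Differentiation in $a$ costs a
factor $\ep^{-1}$, and differentiation in $w_m$ at most $\ep^{-3-m}$. The term
$F_3$ and its derivatives in $a,w$ are $O(\|\zeta\|_1^3)$. Hence the error in the
equation for $a$ is bounded by a multiple of
$$
\cR=\ep^R+\|\zeta\|_0^2+\|\zeta\|_1^3 .
$$
Under (\ref{boot}),
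$\|\zeta\|_1^3\le\Lambda^{3/2}\ep^{3R/2}(\ep T)^{3/2}\le\Lambda^{3/2}\vartheta\ep^R$.
So for small $\ep$ we have $\cR\le C_1\ep^R$, with $C_1$ independent of
$\Lambda$. In particular $\dot a=O(\ep)$.

Consider the energy of the other modes,
$$
G=\langle\zeta,\Omega\zeta\rangle+F(a,\zeta,w)-F(a,0,w).
$$
This is the Hamiltonian for $\zeta$, so it changes only through $a$ and $w$. The
bounds above give
$$
|\dot G|\le C\ep\cR,\qquad \big|G-\|\zeta\|_1^2\big|\le C\cR .
$$
The differentiation is legitimate by (A1), because $z$ is continuous in $\cH^2$
and $C^1$ in $\cH^0$. Integration yields $\|\zeta\|_1^2\le C_2\ep^{R+1}T$, with
$C_2$ independent of $\Lambda$. We take $\Lambda=2C_2$.

Next consider the number of quasiparticles, for which
$\frac d{dt}\|\zeta\|_0^2=d_\zeta F[i\zeta]$. The term
$\langle\zeta,B\zeta\rangle$ is phase invariant and drops out. Applying (A3) to
the cubic part of $F_3$, we find
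$$
\Big|\frac d{dt}\|\zeta\|_0^2\Big|
\le C\big(\ep^R\|\zeta\|_0+\|\zeta\|_{1/2}^3+\|\zeta\|_1^4\big).
$$
Since $\|\zeta\|_{1/2}^2\le\|\zeta\|_0\|\zeta\|_1$, the total change over a time
$T$ is at most
$$
C\ep^R\big[T\ep^{R/2}+T\ep^{R/2}(\ep T)^{3/4}+T\ep^R(\ep T)^2\big]
\le C\ep^R(2\vartheta+\vartheta^2)=o(\ep^R).
$$
Both inequalities in (\ref{boot}) are strictly improved, so they persist by
continuity. \hfill$\square$

\medskip
We can now analyse the phase portrait and prove Theorems 1 and 2. Put
$$
a=c\,e^{-i\omega t}A,\qquad c^2=\frac{2\nu}{3\kappa},\qquad s=\frac{|\nu|t}3 ,
$$
with the sign of $c$ chosen so that $b=3\beta\lambda/(2c\nu)$. We take $\nu>0$;
for $\nu<0$, replace $A$ by $\bar A$.

Since $Z$ has charge zero, it gives an autonomous Hamiltonian for $A$ after the
switching. Each of its monomials has an even number of factors, and each factor
then scales as an odd power of $\ep$. Thus (\ref{red}) becomes
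\begin{equation}\label{slow}
i\frac{dA}{ds}=\frac{\partial K_\ep}{\partial\bar A}+O(\ep^{R-3}),\qquad
K_\ep=K+O(\ep^2),\qquad K=|A|^4-3|A|^2+2b\re A ,
\end{equation}
where $K_\ep$ is a polynomial in $A,\bar A,b$. Lemma 2 gives
$\|\zeta\|_1=O(\ep^2)$. Returning to the original variables by Lemma 1, we get
\begin{equation}\label{XA}
X=|A|^2+O(\ep).
\end{equation}

Let $A_*(b)$ be the point from which the autonomous motion starts. For sudden
switching it is $A(0)$, and both $A_*$ and $\partial_bA_*$ are $O(\ep^2)$. Smooth
switching lasts a slow time $\ep/3$, during which
$$
i\,dA/ds=(2|A|^2-3)A+b\sigma+O(\ep).
$$
In this case define $A_*$ by solving the equation for $a$ in (\ref{red}) without
its error term. Then $A_*=-ib\int\sigma\,ds+O(\ep^2)$ and
$\partial_bA_*=O(\ep)$. By Gronwall's inequality, the true value differs from
$A_*$ by $O(\ep^{R-2})$.

In both cases $K_\ep(A_*)=O(\ep^2)$. Integrating (\ref{slow}) over a slow time
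at most $\ep^2T/3$ gives
\begin{equation}\label{drift}
K_\ep(A(s))=K_\ep(A_*)+O(\ep^{R-1}T),\qquad \ep^{R-1}T=o(\tau_*).
\end{equation}
As $K\to\infty$ with $|A|$, this keeps $A$ in a fixed disc. The condition
$|a|\le C\ep$ of Lemma 2 therefore holds up to time $T$.

The level $K=0$ contains a critical point of $K$ only for $b=1$. That point is
the saddle $A=1$, with exponents $\pm\sqrt3$. The level then consists of two
loops joined at the saddle. The inner loop lies in $|A|\le1$ and passes through
$0$. The outer loop has its largest modulus at $A=-2$. We have $K>0$ inside the
inner loop and $K<0$ between the loops.

For $b$ near $1$ and small $\ep$, the function $K_\ep$ has a saddle $A_{\rm s}$
near $1$ and two such loops. Put
$$
\Delta(b)=K_\ep(A_{\rm s})-K_\ep(A_*).
$$
Then $\Delta(1)=O(\ep^2)$ and $\Delta'(b)=2+O(|b-1|+\ep)$. So $\Delta$ has a
unique zero near $1$. This is $b_c$, and $b_c=1+O(\ep^2)$.

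Let $\tau_*\le|\tau|\le\tau_0$. By (\ref{drift}), the difference
$K_\ep(A(s))-K_\ep(A_{\rm s})$ stays comparable to $-\tau$ up to time $T$. For
$\tau<0$ the trajectory is confined inside the inner loop. It follows this loop
and passes the saddle once per cycle. For $\tau>0$ it is confined between the
loops. It follows both and passes the saddle twice per cycle. In either case it
returns once per cycle to within $O(\ep)$ of the origin.

Near the saddle choose Morse coordinates in which
$K_\ep-K_\ep(A_{\rm s})=\xi_1\xi_2$. In a fixed small box both $|\xi_i|$ are at
least a constant times $|\tau|$. Since $\ep^{R-3}/\tau_*\le\ep^{1/2}$, we obtain,
with a suitable labelling,
$$
\frac{d\ln|\xi_1|}{ds},\ -\frac{d\ln|\xi_2|}{ds}
=\sqrt3+O(|\xi|+|\tau|+\ep^{1/2}).
$$
Hence $\int|\xi|\,ds=O(1)$ during a passage. The trajectory comes within
$O(|\tau|^{1/2})$ of the saddle, and the passage lasts $\ell/\sqrt3+O(1)$. The
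rest of a cycle takes a slow time $O(1)$. With (\ref{XA}), this proves Theorem 1.

For the averages put $x=|A|^2$. The unperturbed motion on $K=0$ satisfies
\begin{equation}\label{x}
\Big(\frac{dx}{ds}\Big)^2=x\,[4b^2-x(3-x)^2],\qquad
\frac{d\arg A}{ds}=\frac32(1-x).
\end{equation}
The first identity gives the turning point $x_b$ and the period $\Pi(b)$. The
orbit leaves the origin with $\arg A=-\pi/2$ and stays in the lower half-plane
until its turning point. That point is on the positive real axis for $b<1$ and
on the negative one for $b>1$. By reflection symmetry, $\arg A$ changes over a
period by $\pi$ and by $-\pi$, respectively. Therefore
$$
\oint(x-1)\,ds=\frac{2\pi}3\operatorname{sgn}(b-1).
$$

For fixed $b\ne1$ the orbit is a regular closed curve. By (\ref{slow}) and
(\ref{drift}), all cycles of the true motion converge to it uniformly, and
their number tends to infinity. This proves (\ref{limit}).

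At $b=1$ the first identity reads $(dx/ds)^2=x(x-1)^2(4-x)$. The integrals of
$x-1$ along the inner and outer loops are thus
$$
-2\int_0^1\frac{dx}{\sqrt{x(4-x)}}=-\frac{2\pi}3,\qquad
2\int_1^4\frac{dx}{\sqrt{x(4-x)}}=\frac{4\pi}3 .
$$
We compare the true cycles with these loops. Because $|\tau|\ge\tau_*$, both
$|\tau|$ and $\ep$ are $O(e^{-\gamma\ell})$ for some fixed $\gamma>0$. In the disc
$|A-1|\le1/\ell$, the exponential behaviour of $\xi_1,\xi_2$ gives
$\int|x-1|\,ds=O(1/\ell)$ per passage. Each arc outside this disc lasts
$O(\ln\ell)$. By Gronwall's inequality it stays within
$O(\ell^Ce^{-\gamma\ell})$ of the corresponding loop.

So on every complete cycle
$$
\int(x-1)\,ds=\frac{2\pi}3\operatorname{sgn}\tau+O(1/\ell).
$$
The switching and the last incomplete cycle contribute $O(1)$ to this integral
and $O(\ell)$ to the slow time. The total slow time is at least
$\frac13|\nu|^{-1/16}$, so their effect on $\eta$ is $O(\ell^{-2})$. Dividing by
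the cycle lengths $\ell/\sqrt3+O(1)$ and $2\ell/\sqrt3+O(1)$ gives (\ref{log}).
Theorem 2 is proved.

\medskip
We prove Theorem 3 by continuation in $g$. Since $L_+>0$, the linearized
stationary equation with the normalization constraint is invertible. The
implicit function theorem, together with uniqueness and compactness of
minimizers, makes $\varphi_0\in D(h)$ and $\mu$ analytic on $[0,\infty)$. The map
$L^{1/2}=L(L+1-P)^{-1/2}$ from $D(h)$ to $L^2$ is then analytic too.

The forms $\|Lv\|^2+2g\|\varphi_0L^{1/2}v\|^2$ have the fixed domain $D(h)$. They
make $\Omega^2$, extended by zero on $\varphi_0$, a self-adjoint analytic family
of type (B) with compact resolvent. For such a family all eigenvalues and
eigenvectors can be labelled so as to be analytic on the whole interval [18].
By (\ref{bdg}), $p_j$ and $q_j$ are analytic in $D(h)$. So $\beta$ is analytic,
and it is nonzero at $g=0$.

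Equation (\ref{second}) is an analytic Fredholm problem. Hence $\kappa$ is
meromorphic if this problem is invertible for some $g$. It remains to show that
neither $\kappa=0$ nor any of the countably many relations forbidden in
(\ref{nr}) holds identically. This can be checked near $g=0$, where
$$
\omega_k'(0)=2I_{0k}-I_{00},\qquad
2\langle E_4(u_1)\rangle_\theta=g(I_{00}+I_{jj}-4I_{0j})+O(g^2),\qquad
f_{nk}=O(g).
$$
In case (a) no forbidden relation holds at $g=0$, and the sum in (\ref{kappa})
is $O(g^2)$. This settles case (a).

In case (b) the modes are labelled by nonzero triples $k$ of nonnegative
integers. With $I=I_{00}$ and $|k|=k_1+k_2+k_3$,
$$
I_{0k}=I\gamma_k,\qquad
\gamma_k=\prod_{i=1}^3\binom{2k_i}{k_i}4^{-k_i}\ge2^{-|k|}.
$$
Equality holds only if all $k_i\le1$. In particular $\gamma_j=1/4$ and
$\omega_j'(0)=-I/2$.

An identity $n\omega_j\equiv\omega_k$ with $k\neq j$ would require $k=(n,n,0)$,
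$n\ge2$, and $2\gamma_k=1-n/2$. This contradicts $\gamma_k>0$. An identity
$n\omega_j\equiv\omega_k+\omega_l$ would require $k+l=(n,n,0)$ and
$\gamma_k+\gamma_l=1-n/4$. But
$$
\gamma_k+\gamma_l\ge2\sqrt{\gamma_k\gamma_l}\ge2^{1-n}\ge1-n/4 .
$$
The last inequality is an equality only for $n=2,3$, and the middle one only
when all entries of $k,l$ are at most $1$. This forces $n=2$ and $k=l=j$, which
is not a forbidden relation.

Finally, exactly one denominator in (\ref{kappa}) vanishes at $g=0$, namely the
one with $n=2$ and $k=(2,2,0)$. Gaussian integration gives, up to $O(g^2)$,
$$
2\langle E_4(u_1)\rangle_\theta=\frac9{16}gI,\qquad
|f_{2k}|=g\Big|\int\psi_0\psi_j^2\psi_k\Big|=\frac{gI}{32},\qquad
\omega_k-2\omega_j=\frac9{32}gI .
$$
Thus (\ref{second}) is invertible for small $g>0$, and
$$
\kappa=\Big(\frac9{16}-\frac1{144}\Big)gI+O(g^2)=\frac59\,gI+O(g^2).
$$
This completes the proof of Theorem 3.

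\medskip
The relation to the line of [1] is as follows. Denote the scaled amplitude,
detuning and interaction constant of that paper by $\tilde b$, $\delta$ and
$\alpha$. Its two-mode equations give
$\dot n^2=n[\tilde b^2(1-n)-n(1-\delta-n)^2]$ for the excited population. The
double roots of the bracket trace the curve
$$
\tilde b^2=4n^3(1-n),\qquad \delta=(1-n)(1-2n).
$$
At $n=1/2$ it is tangent to the line $\tilde b+\delta=1/2$ found in [1]. As
$n\to0$ it ends with $27\tilde b^2\simeq4(1-\delta)^3$. In case (a), to first
order in $g$ and with the equal interaction amplitudes assumed in [1], we have
$\kappa=-2\alpha$, $\nu=(\delta-1)\alpha$ and
$\beta^2\lambda^2=\alpha^2\tilde b^2$. With these values the end of the curve is
precisely (\ref{line}). Our line is thus the weak-field end of the two-mode
line, established for the full equation at finite interaction. It is attached
to a Bogolubov frequency rather than to a difference of nonlinear eigenvalues.

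In summary, the resonantly driven Gross-Pitaevskii equation has a dynamic
critical line at arbitrary repulsive interaction, under conditions that can be
verified for realistic traps. The line is given by (\ref{line}). Across it the
maximal absorbed energy jumps fourfold, the cycle time diverges
logarithmically, and the time average follows the universal law (\ref{log}).
The other modes cannot blur the transition on the stated time scales, because
the number of their quasiparticles is almost conserved.

These results concern weak fields, for which the excited fraction is
$O(|\nu|)$. The constants are not uniform as $g$ approaches an exceptional
value. The following questions remain open.

(i) Does locking persist for all times, or does slow heating eventually destroy
it?

(ii) What replaces (\ref{line}) for a degenerate mode, or at an internal
resonance such as the frequency doubling observed in [19]?

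(iii) At finite $g$, how far does the line extend towards fields strong enough
to transfer a finite fraction of the atoms?

\vskip 6mm
\noindent{\bf References}
\vskip 2mm

{\small\parindent=0pt\parskip=2pt

[1] V.I. Yukalov, E.P. Yukalova and V.S. Bagnato, Dynamic critical phenomena in
trapped Bose gases, arXiv:cond-mat/0108508.

[2] V.I. Yukalov, E.P. Yukalova and V.S. Bagnato, Phys. Rev. A {\bf 56}, 4845
(1997).

[3] V.I. Yukalov, K.-P. Marzlin and E.P. Yukalova, Resonant generation of
topological modes in trapped Bose gases, arXiv:cond-mat/0401406.

[4] E.R.F. Ramos, L. Sanz, V.I. Yukalov and V.S. Bagnato, arXiv:0709.3780.

[5] S. Raghavan, A. Smerzi, S. Fantoni and S.R. Shenoy, Phys. Rev. A {\bf 59},
620 (1999).

[6] B. Sciolla and G. Biroli, Dynamical transitions and quantum quenches in
mean-field models, arXiv:1108.5068.

[7] D. Bambusi and A. Sacchetti, Commun. Math. Phys. {\bf 275}, 1 (2007).

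[8] R.H. Goodman, J.L. Marzuola and M.I. Weinstein, arXiv:1311.6715.

[9] F. Dalfovo, C. Minniti and L.P. Pitaevskii, arXiv:cond-mat/9709010.

[10] F.Kh. Abdullaev and J. Garnier, arXiv:cond-mat/0409478.

[11] J. Henrard and A. Lema\^{\i}tre, Celest. Mech. {\bf 30}, 197 (1983).

[12] L.I. Manevitch, A.S. Kovaleva and E.L. Manevitch, Math. Probl. Eng.
{\bf 2010}, 760479 (2010).

[13] E.H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A {\bf 61}, 043602
(2000).

[14] R. Carles, Nonlinear Schr\"odinger equation with time dependent potential,
arXiv:0910.4893.

[15] E. Faou, L. Gauckler and C. Lubich, Commun. Partial Differ. Equ. {\bf 38},
1123 (2013).

[16] D. Bambusi and A. Giorgilli, J. Stat. Phys. {\bf 71}, 569 (1993).

[17] D. Bambusi and B. Gr\'ebert, arXiv:math-ph/0411011; D. Bambusi, R. Feola
and R. Montalto, arXiv:2208.00413.

[18] T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin,
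1976), Theorem VII.3.9 and Remark VII.4.22.

[19] G. Hechenblaikner et al., Observation of harmonic generation and nonlinear
coupling in the collective dynamics of a Bose condensate,
arXiv:cond-mat/0003495.

}

\end{document}
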